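# Largest tunneling rate of a $p$-band gas protected against $N$-body collisions in a one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anharmonic lattice protects $p$-band atoms from band-changing collisions at the cost of slower tunneling. We determine this cost. Suppose that every inelastic collision of up to $N$ atoms, into any bands, must be detuned by at least $f$. In recoil units, the largest $p$-band width $W$ over all periodic potentials obeys $W=(16+o(1))De^{-\pi\sqrt D}$ as $N+f\to\infty$, where $D=(N-1)W+f$. Thus protection of any order costs only a power of $N$. Smooth two-gap potentials of height $O(\ln^2N)$ already close all $N$-body channels with $W\simeq9\ln^2N/(\pi N)^2$. We also bound the depletion of $N$ bosons in such lattices for all times, with all bands included and for any lattice length.

## I. Introduction

Atoms in excited bands of optical lattices give access to orbital superfluids, but collisions limit their lifetime [1,2]. The leading process, $p+p\to s+d$, can be taken off resonance by an anharmonic spacing of the bands [3]. Once it is closed, three-body processes take over [4]. Double-well lattices have been studied as a way to lengthen the lifetime [4–6].

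Łącki [7] asked for lattices in which anharmonicity and tunneling are both large. He combined a standing wave with subwavelength dark-state barriers [8,9] and found detunings of $1.94E_R$ and $3.38E_R$ at $p$-band hopping rates of $0.084E_R$ and $0.11E_R$. A simulation of seven atoms on six sites, in three bands, gave a depletion roughly quadratic in the interaction.

That criterion tests one two-body channel, and it leaves open how good a lattice can be. Higher channels do matter. In a repulsive $\delta$ comb of any strength the bands end at $n^2E_R$, so five $p$ atoms are exactly resonant with four $s$ atoms and one atom in the fourth band: $5\cdot4=4\cdot1+16$.

Here we close all channels up to a given order $N$ and optimize over all potentials. Extremal problems for single gaps were treated in Refs. [10,11]. Our tools are classical: the Thouless formula [12] and the comb maps of Marchenko and Ostrovskii [13,14]. To our knowledge, the $N$-body optimization problem and the construction that solves it are new.

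In Section II we define the stability margin, state the results and estimate the width of the $p$ band. In Section III we construct the potentials and prove their optimality. Section IV treats the interacting dynamics, and Section V concludes.

## II. Multiband description of the gas

### A. Bands and inelastic channels

We take the lattice constant to be $\pi$ and set $\hbar=2m=1$, so that $E_R=1$. With the transverse motion frozen, $N\ge2$ bosons are described by

$$H=H_0+g\sum_{i<j}\delta(x_i-x_j),\qquad H_0=\sum_i\big[-\partial_i^2+V(x_i)\big],\tag{1}$$

where $V$ is real, bounded and $\pi$-periodic. The bands $s,p,d,\dots$ are $I_\alpha=[\lambda_{2\alpha},\lambda_{2\alpha+1}]$, $\alpha=0,1,2,\dots$. We write

$$W=\lambda_3-\lambda_2,\qquad\Delta_{sp}=\lambda_2-\lambda_1,\qquad\Delta_{pd}=\lambda_4-\lambda_3 .$$

The width $W$ measures tunneling. For a cosine dispersion with hopping rate $J^1$ it equals $4|J^1|$.

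The *$N$-body margin* is

$$f_N=\inf_{(\alpha_1,\dots,\alpha_N)\ne(1,\dots,1)}\operatorname{dist}\big([N\lambda_2,N\lambda_3],\ I_{\alpha_1}+\dots+I_{\alpha_N}\big).\tag{2}$$

Adding a spectator $p$ atom cannot increase a distance, so $f_2\ge f_3\ge\dots$. Hence $f_N>0$ forbids all inelastic collisions of up to $N$ atoms. The figure of merit of Ref. [7] is the single term $(0,2)$ of $f_2$.

Suppose that $f_N\ge f>0$, and put $D=(N-1)W+f$. Three constraints follow.

(i) Moving one atom to the $s$ band or to the $d$ band gives $\Delta_{sp}\ge D$ and $\Delta_{pd}\ge D$.

(ii) The one-particle spectrum has no point at distance less than $f$ from $2\lambda_2-\lambda_1$. Otherwise two atoms at $\lambda_2$ could scatter to that point and to $\lambda_1$.

(iii) The width satisfies

$$\lfloor N^2/4\rfloor\,W<\Delta_{sp}+W+\Delta_{pd}.\tag{3}$$

To prove (3), let $u=\Delta_{sp}$, $u'=\lambda_4-\lambda_2$ and $n=\lfloor N/2\rfloor$. Start a walk at $0$. Add $u'$ at nonpositive positions and subtract $u$ at positive ones. The walk stays in $(-u,u']$, so two of its first $n+1$ positions differ by at most $(u+u')/n$. Thus $|lu'-ju|\le(u+u')/n$ for some $j,l\ge0$ with $1\le j+l\le n$.

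Place $j$ atoms at $\lambda_1$ and $l$ atoms at $\lambda_4$. The remaining $p$ atoms can absorb a mismatch of size $(N-n)W$. Therefore $f_N>0$ requires $(u+u')/n>(N-n)W$, which is (3).

We call a lattice *strongly anharmonic* if $\lambda_4+(N-1)\lambda_0>N\lambda_3$. This means that $N-1$ atoms falling to the $s$ band cannot lift the last atom to the $d$ band. For $N=2$ it is the hard anharmonicity condition of Ref. [4], with the bandwidths included. For such lattices

$$f_N=\min\{\Delta_{sp}-(N-1)W,\ \lambda_4+(N-1)\lambda_0-N\lambda_3\}\tag{4}$$

if the right side is positive, and $f_N=0$ otherwise. The first entry accounts for channels with no atom above the $p$ band, and the second for all others.

### B. Optimal potentials and $p$-band collisional stability

Let $\mathcal W_N(f)$ be the supremum of $W$ over all potentials with $f_N\ge f>0$. Let $\mathbf K(m)$ be the complete elliptic integral with parameter $m$.

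**Theorem 1.** (a) As $N+f\to\infty$, in any manner,

$$\mathcal W_N(f)=(16+o(1))\,De^{-\pi\sqrt D},\qquad D=(N-1)\mathcal W_N(f)+f,\tag{5}$$

and $D\to\infty$. In particular,

$$\mathcal W_N(f)\sim\frac{\ln^2N}{\pi^2N}\quad(f\text{ fixed}),\qquad\mathcal W_N(f)\sim16fe^{-\pi\sqrt f}\quad(N\text{ fixed}).$$

(b) For all $N$ and $f$ one has $\mathcal W_N(f)\ge\mu\sigma^2$, where $\sigma=2\mathbf K(1-\mu)/\pi$ and $\mu\in(0,1/N)$ solves $(1-N\mu)\sigma^2=f$. This width is approached by smooth potentials in which all channels containing an $s$ atom have arbitrarily large detuning.

The value in (b) is the width of the *ground* band of a Lamé lattice with the same margin. In this sense an excited band can be protected as well as a ground band.

The potentials in (b) have a very deep $s$ band. The next result covers lattices of moderate depth.

**Theorem 2.** Fix $\varphi\ge0$. As $N\to\infty$, the supremum of $W$ over strongly anharmonic lattices with $f_N>\varphi NW$ is

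$$(1+o(1))\,\frac{9\ln^2N}{(1+\varphi)\pi^2N^2}.\tag{6}$$

It is reached asymptotically by smooth potentials of height $O(\ln^2N)$ with only two open gaps. Any family of lattices with $f_N>0$ and $\Delta_{sp}=O(\ln^2N)$, strongly anharmonic or not, has $W=O(N^{-2}\ln^2N)$.

The constructions also give explicit values at small $N$. The first three rows below are quoted from Ref. [7]. The others are derived in Section III.

| Potential | Detuning | Channels covered | $J^1$ or $W/4$ |
|---|---|---|---|
| $30\cos^2x$ | $\approx1$ | $p+p\to s+d$ | $0.015$ |
| Combined, centered barrier | $1.94$ | $p+p\to s+d$ | $0.084$ |
| Combined, shifted barrier | $3.38$ | $p+p\to s+d$ | $0.11$ |
| Two-gap | $f_2\ge2$ | all two-body | $\ge0.125$ |
| Two-gap | $f_7\ge0.186$ | all, up to seven atoms | $\ge0.046$ |
| Deep $s$ band | $f_2>0$; $s+d$ detuning arbitrarily large | all two-body | $\ge0.17$ |
| Deep $s$ band | $f_7>0$ | all, up to seven atoms | $\ge0.084$ |

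### C. Width of the $p$ band

Assume $\Delta_{pd}>0$ and write the energy as $z=\lambda_4-\kappa^2$, with $\operatorname{Re}\kappa>0$. The $p$ and $s$ bands become intervals $K_p=[k_1,k_2]$ and $K_s=[k_3,k_4]$, where $k_j^2=\lambda_4-\lambda_{4-j}$. Let $\nu_p,\nu_s$ be the probability distributions of $\kappa$ on them for uniformly distributed quasimomentum. Put

$$G(\kappa,\kappa')=\ln\left|\frac{\kappa+\kappa'}{\kappa-\kappa'}\right| .$$

Let $\Gamma(z)\ge0$ be the logarithm of the modulus of the larger Floquet multiplier. It vanishes on the spectrum and is positive and harmonic elsewhere. If $F$ is half the trace of the monodromy matrix, then $\Gamma=\pi^{-1}\int_0^\pi\ln|2F-2\cos\theta|\,d\theta$.

The function $2F(\lambda_4-\kappa^2)-2\cos\theta$ is entire of exponential type in $\kappa$. It is bounded on the imaginary axis and grows like $e^{\pi\kappa}$ on the positive axis. Its only zeros in the right half-plane are one in $K_s$ and one in $K_p$. Applying Nevanlinna's half-plane formula [15] and averaging over $\theta$ gives a form of the Thouless formula:

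$$\Gamma(\lambda_4-\kappa^2)=\pi\operatorname{Re}\kappa-\int G(\kappa,\kappa')\,d(\nu_s+\nu_p)(\kappa')+\mathcal P(\kappa).\tag{7}$$

Here $\mathcal P\ge0$ is the Poisson integral of the boundary values of $\Gamma$. For real $\kappa$ it equals $\kappa w(\kappa)$, with the nonincreasing function

$$w(\kappa)=\frac2\pi\int_0^\infty\frac{\Gamma(\lambda_4+y^2)}{\kappa^2+y^2}\,dy .\tag{8}$$

**Lemma 1.** Let $0<W'\le W$ and $0<\Delta'\le\Delta_{sp}$. Put $b^2=\Delta_{pd}$, $c^2=b^2+W'$ and $r^2=c^2+\Delta'$. Then

$$W'\le16c^2\,\frac{r+c}{r-c}\,\exp\Big[-\frac\pi2(b+c)-b\,w(c)\Big].\tag{9}$$

*Proof.* Average (7) over the arcsine distribution on $[b,c]\subset K_p$, where $\Gamma=0$. For $\kappa'\in[b,c]$ the average of $\ln|\kappa-\kappa'|$ is $\ln[(c-b)/4]$. The average of $G$ is therefore at most $\ln[8c/(c-b)]$. This remains true for $\kappa'>c$, where $G$ decreases in $\kappa'$. For $\kappa'\in K_s$ we have $\kappa'\ge r$, so $G\le G(c,r)$. Thus

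$$\frac\pi2(b+c)+b\,w(c)\le\ln\frac{8c}{c-b}+\ln\frac{r+c}{r-c}.$$

Now use $W'\le2c(c-b)$. ∎

If $f_N\ge f>0$, constraint (i) allows $W'=W$ and $\Delta'=D$. Then $c^2\le2b^2$ and $r^2\le3b^2$. Since $(r+c)/(r-c)=(r+c)^2/D$, we obtain

$$W\le\frac{320\,b^4}{D}\,e^{-\pi b-b\,w(c)},\qquad b^2=\Delta_{pd}\ge D.\tag{10}$$

Note that $b^4e^{-\pi b}$ decreases for $b\ge4/\pi$. As $D\ge W$, Eq. (10) also bounds $W$ by an absolute constant.

### D. Lattices with a prescribed spectrum

A *comb* is the quadrant $\{\theta=x+iy:\ x,y>0\}$ with finitely many vertical slits rising from the real axis. Let $\lambda(\theta)$ map it conformally onto the upper half-plane, with $\lambda\sim\theta^2/\pi^2$ at infinity. We use the following theorem of Marchenko and Ostrovskii [13].

*If the slits stand at multiples of $\pi$, with arbitrary heights, there is a smooth real $\pi$-periodic potential whose band $I_\alpha$ is the image of the base segment $[\alpha\pi,(\alpha+1)\pi]$. The slits are mapped onto the open gaps.*

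We also need two elementary facts about a comb map with $\lambda\sim A\theta^2$.

First, reflection in the axes gives $\lambda=A\theta^2+\text{const}+O(\theta^{-2})$. The maximum principle then yields $0\le\operatorname{Im}\lambda\le2Axy$. Hence $|\lambda'|\le2A|\theta|$ on both axes.

Second, $\operatorname{Im}\lambda$ extended by zero is subharmonic. Its distributional Laplacian is the flux through the boundary, and the flux through a boundary piece is the length of the corresponding energy interval. If such functions converge locally uniformly, their flux measures converge weakly.

## III. Optimal lattice potentials

### A. Two-gap potentials

Choose $0<k_1<k_2<k_3<k_4$, and let $\bar k_p,\bar k_s$ be the midpoints of $K_p,K_s$. Define

$$\ell_p=\frac1{\bar k_p}\Big[\ln\frac{8k_1}{k_2-k_1}+G(\bar k_p,k_4)\Big],\qquad\ell_s=\frac1{\bar k_s}\Big[\ln\frac{8k_4}{k_4-k_3}+G(k_2,k_3)\Big].$$

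**Lemma 2.** Suppose that $\ell_p\ge\ell_s$, and that $G(k_2,k_3)$ is smaller than both $\ln[8k_1/(k_2-k_1)]$ and $\ln[8k_3/(k_4-k_3)]$. Then, after $K_s$ is shrunk to a suitable subinterval, the set

$$\{-\kappa^2:\kappa\in K_s\cup K_p\}\cup[0,\infty)$$

is the spectrum of a smooth potential of some period $a\ge\ell_p$. Its $s$ and $p$ bands correspond to $K_s$ and $K_p$.

*Proof.* Any such set is the image of the base of a two-slit comb, by the Schwarz–Christoffel formula [14]. Normalize the map by $\theta\sim\sqrt\lambda$. Let $\pi m_s,\pi m_p$ be the lengths of the two finite base segments. They depend continuously on the $k_j$.

The measure $\rho=d\theta/\pi$ on the two bands has masses $m_s,m_p$. It satisfies $\int G(\kappa,\kappa')\,d\rho(\kappa')=\kappa$ on $K_s\cup K_p$, because $\operatorname{Im}\theta=\operatorname{Re}\kappa-\int G\,d\rho$ vanishes there. Averaging over the arcsine distribution of each band gives

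$$\bar k_p=A_{pp}m_p+A_{ps}m_s,\qquad\bar k_s=A_{ss}m_s+A_{sp}m_p ,$$

where each $A$ is an average of $G$. As in Lemma 1,

$$\ln\frac{8k_1}{k_2-k_1}\le A_{pp}\le\ln\frac{8k_2}{k_2-k_1},\qquad\ln\frac{8k_3}{k_4-k_3}\le A_{ss}\le\ln\frac{8k_4}{k_4-k_3}.$$

Also $A_{ps},A_{sp}\le G(k_2,k_3)$, and convexity of $G$ in its smaller argument gives $A_{ps}\ge G(\bar k_p,k_4)$.

By hypothesis $A_{pp}>A_{ps}$ and $A_{ss}>A_{sp}$. If $m_s<m_p$, with mean $\bar m$, the two equations would give $\ell_p<1/\bar m<\ell_s$. Hence $m_s\ge m_p$.

Now shrink $K_s$ toward a point. Then $A_{ss}\to\infty$, so $m_s\to0$, while $m_p$ stays away from zero. At some stage $m_s=m_p=1/a$, and then $a=(A_{pp}+A_{ps})/\bar k_p\ge\ell_p$. The slits of $a\theta$ stand at $\pi$ and $2\pi$, so the theorem of Section II D applies after rescaling. ∎

Shrinking the $s$ band cannot lower either entry in (4). Rescaling the period to $\pi$ multiplies all energies by $(a/\pi)^2$. The proof also bounds $a$ from above:

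$$a\le\frac1{\bar k_p}\Big[\ln\frac{8k_2}{k_2-k_1}+G(k_2,k_3)\Big].$$

The trace formula [16] reads $V=\lambda_0+\sum_j(\lambda_{2j-1}+\lambda_{2j}-2\xi_j(x))$, with $\xi_j$ in the closure of the $j$th gap. For two-gap potentials it gives

$$|V-\lambda_0|\le\Delta_{sp}+\Delta_{pd}.\tag{11}$$

*Two atoms.* Take $k_j^2=(5.2,\ 5.7,\ 8.2,\ 8.4)$. Both entries of (4) equal $2$. We have $\ell_p>3.155>\pi$ and $\ell_s<3.092$, and the other hypothesis of Lemma 2 also holds. This gives a lattice with $f_2\ge2$ and $W\ge0.5$. Here $a<3.25$, so its peak-to-peak height is below $17E_R$.

*Seven atoms.* Take $k_j^2=(55,56,63,64)$. Both entries of (4) equal $1$, while $\ell_p>1.358$ and $\ell_s<1.312$. After rescaling, $f_7\ge0.186$ and $W\ge0.186$.

*Proof of Theorem 2.* For the lower bound, choose an $s$ band of width $2$ and

$$W=1,\qquad\Delta_{sp}=(1+\varphi)N,\qquad\Delta_{pd}=(N-1)(\Delta_{sp}+3)+\varphi N+1 .$$

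Both entries of (4) equal $\varphi N+1$, and $k_1^2\sim(1+\varphi)N^2$. Up to $o(1)$, the first terms in the brackets of $\ell_p$ and $\ell_s$ are $\ln(16k_1^2)$ and $\ln(8k_1^2)$, and both values of $G$ are $\ln(4N)$. Lemma 2 thus applies for large $N$, with $a=(3\ln N+O(1))/k_1$. Rescaling gives the width (6), and (11) gives the height.

For the upper bound, put $f=f_N$. Equation (4) implies $\Delta_{pd}\ge(N-1)(\Delta_{sp}+W)+f\ge ND$. Either $ND<16/\pi^2$, in which case $W=O(N^{-2})$, or (10) gives

$$W\le320N^2D\,e^{-\pi\sqrt{ND}}.\tag{12}$$

The same argument applies with $D$ replaced by the smaller number $(N-1+\varphi N)W$. For this number, (12) yields $\pi\sqrt{ND}\le3\ln N+O(1)$, which is the upper bound in (6).

For the last claim, assume $W\ge N^{-2}$. Then (10) and $D\ge W$ give $\Delta_{pd}=O(\ln^2N)$, and (3) completes the proof. ∎

The two-atom example is close to the best of its class. A strongly anharmonic lattice with $f_2\ge2$ and $W\ge0.65$ would have $\Delta_{pd}\ge5.3$. Take $W'=0.65$ and $\Delta'=2.65$ in (9) and drop $w$. The right side then decreases in $b$ for $b\ge2.3$ and is below $0.61$ at $b^2=5.3$, a contradiction. The optimum in this class therefore lies between $0.5$ and $0.65$.

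### B. Potentials with a deep $s$ band

We now prove Theorem 1(b). The Lamé potential $2(1-\mu)\sigma^2\operatorname{sn}^2(\sigma x\,|\,1-\mu)$ has period $\pi$. Its ground band has width $\mu\sigma^2$, and its only gap has length $(1-\mu)\sigma^2$ [17]. Its comb has one slit, whose height we call $h$.

We will insert a deep band below this ground band. The energy released by falling into the new band could be shared among several atoms, so one extra gap is not enough. Instead we compress a very wide range of the spectrum into relatively few narrow clusters, leaving the low-energy motion almost unchanged.

*Step 1: an auxiliary spectrum.* For a large integer $q$, set

$$\epsilon=q^{-2},\qquad M=q^5,\qquad x_j=(1+q^{-4})^j\quad(0\le j\le M),\qquad X=x_M .$$

Then $e^{q/2}\le X\le e^q$. Take the comb with a slit of height $\epsilon x_j$ at each $x_j$. Let $\Lambda$ be its map, with $\Lambda(0)=0$ and $\Lambda\sim\theta^2$. Put $v=\operatorname{Im}\Lambda$, and let $S$ be the image of the base. Near the origin $\Lambda=\chi\theta^2+O(\theta^4)$, with $\chi\le1$.

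We first show that $\chi\to1$ as $q\to\infty$. Consider the nonnegative harmonic function

$$B(\theta)=\frac1\pi\int_{1/4}^{4X^2}\xi\,\operatorname{Im}\frac1{\xi-\theta^2}\,d\xi\le4X^2 .$$

At a point $\theta=x+iy$ of a slit, $\theta^2$ lies in the half-disc with diameter $[x^2/4,4x^2]$. Hence $B\ge x^2/8$ there, whereas $2xy-v\le2\epsilon x^2$. The function $2xy-v$ vanishes on the axes and at infinity, so

$$0\le2xy-v\le16\epsilon B.\tag{13}$$

Letting $\theta\to0$ gives

$$1-\chi\le\frac{16\epsilon}\pi\ln(16X^2)=O(1/q).$$

Next we show that $S$ is thin. The band between two consecutive slits is the bottom of a rectangular channel of aspect ratio $q^2$. In this channel $v\le2X^2$, and $v$ vanishes on the sides and the bottom. Separation of variables bounds the flux through the bottom by $O(X^2e^{-\pi q^2})$, which is less than $1$ for large $q$. The first band $\Lambda([0,1])$ also has length at most $1$.

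By (13), $X^{-2}v(X\theta)\to2xy$ uniformly. Convergence of the fluxes shows that the last band starts above $X^2/2$ for large $q$. Thus $S\cap[0,X^2/2]$ is covered by $M+1$ intervals of length at most $1$.

Let $S_N$ be the set of sums of $N$ elements of $S$. It is closed, and it contains the shorter sums because $0\in S$. Its part below $X^2/2$ has measure at most $N(M+1)^N$. So the numbers $E\in(0,X^2/2N)$ with $jE\in S_N$ for some $1\le j\le N$ have measure at most $N^2(M+1)^N$.

This bound is polynomial in $q$, while $X^2\ge e^q$. For large $q$ there is therefore an $E_*>0$ with

$$\operatorname{dist}(jE_*,S_N)>0,\qquad j=1,\dots,N.\tag{14}$$

Fix such $q$ and $E_*$, and define $Y>0$ by $\Lambda(iY)=-E_*$.

*Step 2: the lattice.* Dilate the auxiliary comb by a factor $t$. Since the $x_j$ are rational, we can let $t\to\infty$ with all $tx_j\in\pi\mathbb Z$. Add a slit of height $tY$ at $\pi$ and a slit of height $h$ at $2\pi$. By Section II D, this comb defines a smooth $\pi$-periodic potential.

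Let $\lambda_t$ be its map and $v_t=\operatorname{Im}\lambda_t$. Put $\hat v_t(\theta)=(t/\pi)^2v(\theta/t)$. The harmonic function $\hat v_t-v_t$ tends to zero at infinity. It vanishes on the boundary except on the two new slits, where it lies between $0$ and $2xy/\pi^2\le4y/\pi$. Hence

$$0\le\hat v_t-v_t\le4y/\pi.\tag{15}$$

This inequality controls both energy scales.

*Low energies.* On bounded sets, the part $x>\pi$ of the comb eventually coincides with the Lamé comb shifted by $\pi$. There the functions $v_t$ are locally bounded and vanish on the boundary. They thus have subsequential limits, with locally uniform convergence up to the boundary.

Transported to the upper half-plane by the Lamé map, any limit is a nonnegative harmonic function that vanishes on the real line. It is therefore a multiple of the imaginary part of that map. Since $\hat v_t\to2\chi xy/\pi^2$, Eq. (15) fixes the multiple to be $\chi$. Consequently

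$$W\to\chi\mu\sigma^2,\qquad\Delta_{pd}\to\chi(1-\mu)\sigma^2.\tag{16}$$

*High energies.* By (15), $(\pi/t)^2v_t(t\theta)\to v(\theta)$ uniformly on bounded sets, so the fluxes converge weakly. The limiting flux has no atoms, and the flux densities on the axes are at most $2|\theta|$. In units of $t^2/\pi^2$, the lengths of all finite bands and gaps of $S$ are therefore reproduced in the limit.

In the same units, the flux concentrating on the segment $i[0,Y]$ tends to $E_*$. Before rescaling, this flux has three parts:

- The tall slit contributes $\Delta_{sp}$.
- The $s$ band, the $p$ band and the $p$–$d$ gap contribute $O(1)$.
- The imaginary axis below height $tY$ contributes $O(t)$. Indeed, it bounds a channel of width $\pi$ in which $v_t=O(t)$ and $v_t$ decays exponentially away from the mouth. On its top unit of length we use $|\lambda_t'|=O(t)$.

Thus, measured from $\lambda_2$ in units of $t^2/\pi^2$, the $s$ band converges to the point $-E_*$. The rest of the spectrum lies within $o(1)$ of $S$.

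*The margin.* By (14), every channel containing an $s$ atom is detuned by at least a fixed positive multiple of $t^2$. Every other channel has an atom above the $p$ band and none below it. By (16), its detuning is at least

$$\Delta_{pd}-(N-1)W\to\chi(1-N\mu)\sigma^2 .$$

The function $(1-N\mu)\sigma^2$ decreases from infinity to zero on $(0,1/N]$. Take $\mu$ slightly below the solution in Theorem 1(b), then $q$ large, then $t$ large. This proves part (b). ∎

As $f\to0$ we have $\mu\to1/N$. The values $\mathbf K(1/2)>1.854$ and $\mathbf K(6/7)>2.411$ give $W>0.69$ for $N=2$ and $W>0.336$ for $N=7$. These are the last two rows of the table.

### C. The limit for arbitrary potentials

We now prove Theorem 1(a).

*Lower bound.* As $N+f\to\infty$, the solution $\mu$ in part (b) tends to zero, and $\mu=(16+o(1))e^{-\pi\sigma}$. Put $D_L=(N-1)\mu\sigma^2+f=(1-\mu)\sigma^2$. Then $D_L\to\infty$ and

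$$\mu\sigma^2=(16+o(1))D_Le^{-\pi\sqrt{D_L}}.$$

Part (b) gives $\mathcal W_N(f)\ge\mu\sigma^2$ and $D\ge D_L$. Since $De^{-\pi\sqrt D}$ decreases for large $D$, the lower bound in (5) follows.

*Upper bound.* Take any sequence of lattices with $f_N\ge f$ and $D=(N-1)W+f\to\infty$. We may assume $W\ge De^{-\pi\sqrt D}$. Equation (10) then gives $W\to0$ and

$$\sqrt D\le b\le\sqrt D+O(1).$$

After passing to a subsequence, there are two cases.

Suppose first that $\Delta_{sp}/D\to\infty$. Use (9) with $W'=W$ and $\Delta'=\Delta_{sp}$. Then $(r+c)/(r-c)\to1$ and $c^2/D\to1$, so $W\le(16+o(1))De^{-\pi\sqrt D}$, as required.

Suppose instead that $\Delta_{sp}=O(D)$. We show that this is impossible. By (3), $N^2W=O(D)$. Hence $NW=o(\sqrt D)$ and $f\sim D$.

Let $E=2\lambda_2-\lambda_1$. By constraints (i) and (ii), the interval $(E-f,E+f)$ lies in a gap above the $p$ band. Its length $2f$ exceeds $\Delta_{pd}\sim D$, so it lies above $\lambda_4$. Also $E-\lambda_4=O(D)$.

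Apply (7) at $z=E+if/2$. There $|\arg\kappa|\ge\pi/4$, so $G(\kappa,\kappa')\le\ln\cot(\pi/8)<1$ for all $\kappa'>0$. With $C$ denoting constants that are fixed along the sequence,

$$\Gamma(z)\ge\pi\operatorname{Re}\kappa-2\ge\sqrt D/C .$$

Harnack's inequality in the disc $|z-E|<f$ extends this bound to the interval $[E-f/2,E+f/2]$. In (8), this interval corresponds to a range of $y$ of length at least $\sqrt D/C$, on which $c^2+y^2\le CD$. Thus $w(c)\ge1/C$, and (10) gives

$$W\le CD\,e^{-\pi\sqrt D-\sqrt D/C}.$$

This contradicts our assumption on $W$. Applying the result to lattices that approach the supremum proves (5).

For fixed $f$, Eq. (5) gives $\pi\sqrt D=\ln(16N)+o(1)$. For fixed $N$, it gives $D=f+o(1)$. These are the two stated special cases. ∎

Comparison with (12) shows that strong anharmonicity is exponentially far from optimal at large $f$. For two atoms it allows at most $W=O(fe^{-\pi\sqrt{2f}})$, whereas the optimum is asymptotically $16fe^{-\pi\sqrt f}$.

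## IV. Collisional stability of the $p$-band gas

A positive margin also controls the interacting dynamics. The proof uses standard perturbation theory for spectral projections [18].

Put the atoms on a ring of $L$ cells, where $L=\infty$ is allowed. Let $P$ project on the states with all atoms in the $p$ band. Let $\delta(t)=1-N_p(t)/N$ be the relative depletion of that band.

**Theorem 3.** Suppose that $f_N>0$, and put

$$R=\sqrt{\lambda_3-\inf V+f_N/N},\qquad\beta=\frac{|g|N(N-1)}{f_N}\Big(R+\frac1{\pi L}\Big).$$

If $\beta<1$, then every initial state in the range of $P$ satisfies

$$\delta(t)\le\frac{4\beta^2}{(1-\beta)^2}\qquad\text{for all }t.\tag{17}$$

*Proof.* Let $E$ be either $E_-=N\lambda_2-f_N/2$ or $E_+=N\lambda_3+f_N/2$. Then $A=|H_0-E|\ge f_N/2$. The kinetic energy obeys

$$T\le H_0-N\inf V\le A+N(\lambda_3-\inf V)+\frac{f_N}2\le\frac{2NR^2}{f_N}A .$$

On the ring, $|\psi(x)|^2\le\|\psi\|\,\|\psi'\|+\|\psi\|^2/(\pi L)$. Using this for each pair of atoms gives, for any $\eta>0$,

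$$\sum_{i<j}\delta(x_i-x_j)\le\frac{N-1}2\Big[\eta T+\frac N{4\eta}+\frac N{\pi L}\Big].$$

Choose $\eta=1/(2R)$ and use $1\le2A/f_N$. It follows that $Q=A^{-1/2}(H-H_0)A^{-1/2}$ has norm at most $\beta$.

For $z=E+iy$, write $R_0=(H_0-z)^{-1}$. Since $\|AR_0\|\le1$,

$$(H-z)^{-1}-R_0=-R_0A^{1/2}\,Q\,(1+AR_0Q)^{-1}A^{1/2}R_0 ,$$

and the factor $Q(1+AR_0Q)^{-1}$ has norm at most $\beta/(1-\beta)$. The spectral theorem gives

$$\int\|A^{1/2}R_0\psi\|^2dy=\pi\|\psi\|^2,\qquad\operatorname{sgn}(H-E)=\frac1\pi\,\mathrm{p.v.}\!\int(H-z)^{-1}dy .$$

By the Cauchy–Schwarz inequality,

$$\|\operatorname{sgn}(H-E)-\operatorname{sgn}(H_0-E)\|\le\frac\beta{1-\beta}.$$

The spectral projection of $H$ on $(E_-,E_+)$ is $P_g=\tfrac12[\operatorname{sgn}(H-E_-)-\operatorname{sgn}(H-E_+)]$. By (2), it equals $P$ at $g=0$. Thus $\|P_g-P\|\le\beta/(1-\beta)$. Since $P_g$ commutes with $H$,

$$\|(1-P)e^{-iHt}P\|\le\|[e^{-iHt},P-P_g]\|\le\frac{2\beta}{1-\beta}.$$

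Finally, $\delta(t)\le\|(1-P)\psi(t)\|^2$. ∎

For the seven-atom lattice of Section III A, this proves a quadratic bound of the kind suggested by the fits in Ref. [7]. It holds for all times, initial $p$-band states and lattice lengths, with no truncation of the bands. The constant in (17) is a worst-case one, and we do not claim that it improves on the fitted prefactors.

## V. Conclusions and outlook

We have found the asymptotically exact trade-off between tunneling and collisional protection of the $p$ band in one dimension. All inelastic channels up to order $N$ can be closed with a bandwidth of $\ln^2N/(\pi^2N)$ recoil energies, and asymptotically no potential does better. For two atoms, the $s+d$ detuning alone places no limit on the tunneling, since it can be made arbitrarily large at $W\ge0.69E_R$.

The potentials that reach the absolute limit are an existence result. They are very deep and have very fine structure, so Theorem 3 covers only very weak interactions in them. Equation (3) shows that a large $\Delta_{sp}$ cannot be avoided at that limit.

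The two-gap potentials are the practical candidates. They are smooth and of moderate height, and a uniform error $\eta$ in their shape lowers $f_N$ by at most $2N\eta$. Transverse excitations do not reduce their margin if the transverse level spacing is at least $\lambda_4-\lambda_0$.

Two problems are left open. One is a laser configuration that produces these shapes. The other is a lifetime bound at finite density, where the number of atoms exceeds the protected order $N$.
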